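\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}

\title{\Large\bfseries\sffamily Stable solutions of some bistable autonomous semilinear equations are unique in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in a bounded convex domain of any dimension the Dirichlet problem for $-\Delta u=\lambda f(u)$ has at most one nontrivial nonnegative stable solution. The admissible nonlinearities include the non-Lipschitz functions $u^\beta-u^\alpha$ with $0<\alpha<\beta<1$, the Nagumo cubic and the double powers $u^p-u^q$. The stable solution is the only ground state and has convex superlevel sets. For every $\lambda$ above the first value of existence, this solution and zero together attract an open dense set of initial data, and the threshold between the two basins is sharp. Uniqueness fails in star-shaped domains.
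\end{abstract}

\section{Introduction and main results}

Let $\Omega$ be a bounded convex open subset of $\R^N$, $N\ge1$, with no smoothness assumed. We study nonnegative solutions of the reaction--diffusion problem
\begin{equation}\label{PP}
PP(\lambda,v_0)\quad
\begin{cases}
v_t-\Delta v=\lambda f(v)&\text{in }(0,+\infty)\times\Omega,\\
v=0&\text{on }(0,+\infty)\times\partial\Omega,\\
v(0,\cdot)=v_0&\text{in }\Omega,
\end{cases}
\end{equation}
where $\lambda>0$. We want to decide which solutions of the stationary problem
\begin{equation}\label{SP}
SP(\lambda)\quad
\begin{cases}
-\Delta u=\lambda f(u),\quad u\ge0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega
\end{cases}
\end{equation}
are stable. The first nonlinearity we have in mind is
\begin{equation}\label{model}
f(s)=s^\beta-s^\alpha,\qquad 0<\alpha<\beta<1 .
\end{equation}
Multiplying the unknown by a constant turns \eqref{SP} into $-\Delta u+u^\alpha=\tilde\lambda u^\beta$, with $\tilde\lambda=\lambda^{(\beta-\alpha)/(1-\alpha)}$. This is the problem of D\'{\i}az, Hern\'andez and Il'yasov \cite{DHI}. Its solutions may vanish on open sets and may form continua. They may also be \emph{flat}, by which we mean that their extension by zero solves the equation in $\R^N$. Theorem 1 of \cite{DHI} gives the stability of ground states for large $\lambda$ under the hypothesis, called (U) there, that they are isolated. That paper does not decide whether (U) holds, whether the ground state is unique, or whether other solutions can be stable. The number of stable ground states is also the subject of \cite{DHI2}.

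The same questions arise for the classical bistable nonlinearities
\begin{equation}\label{nagumo}
f(s)=s(1-s)(s-a),\qquad 0\le a<\tfrac12,
\end{equation}
\begin{equation}\label{double}
f(s)=s^p-s^q-\omega s,\qquad 1<p<q,\quad\omega\ge0 .
\end{equation}
Under Neumann conditions they are answered by the theorem of Casten and Holland \cite{CH} and Matano \cite{Ma}: in a convex domain, stable solutions are constant. Under Dirichlet conditions the uniqueness theorem of Brezis and Oswald \cite{BO} does not apply, since $f(s)/s$ is not monotone, and the shape of the domain affects the number of solutions \cite{Da}. The bifurcation diagram has been obtained by ODE methods in intervals (\cite{SW}, and \cite{DHM} for \eqref{model}) and, for smooth nonlinearities such as \eqref{nagumo}, in balls \cite{OS}. In smooth domains and for large $\lambda$, the solution for \eqref{nagumo} whose maximum is close to $1$ is unique \cite{CS}. We know of no classification of the stable solutions in general convex domains, for any of these nonlinearities, even in the plane. Here we give one for all $\lambda$ and $N$.

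\medskip
We make two assumptions.
\begin{description}
\item[(F1)] $f\in C([0,\infty))\cap C^2((0,\infty))$ and $f(0)=0$. The limit $f'(0):=\lim_{s\to0}f'(s)$ exists in $[-\infty,0]$, $K:=\sup f'$ is finite, and $\limsup_{s\to\infty}f(s)/s\le0$. The primitive $F(s)=\int_0^sf$ is positive somewhere.
\item[(F2)] There is $\theta<1$ such that
\begin{equation}\label{F2}
s^2f''(s)+(5\theta-1)sf'(s)+(1-2\theta)(1-3\theta)f(s)<0\qquad\text{for all }s>0.
\end{equation}
\end{description}
The operator in \eqref{F2} multiplies $s^r$ by $(r-1+2\theta)(r-1+3\theta)$. Hence both assumptions hold in the following cases:
\begin{itemize}
\item for \eqref{model}, with $\theta=(1-\beta)/3$;
\item for \eqref{nagumo}, with $\theta=-1/2$;
\item for \eqref{double}, with $\theta=(1-p)/3$, provided $\sup F>0$;
\item for $f(s)=s-s^q-cs^\alpha$, where $0<\alpha<1<q$ and $c>0$, with $\theta=0$, provided $\sup F>0$.
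\end{itemize}
We set
\[
\Phi(s)=\frac{s^\theta-1}{\theta}\quad\text{if }\theta\ne0,\qquad\Phi(s)=\log s\quad\text{if }\theta=0 .
\]

Let $X$ be the cone of nonnegative functions in $C(\overline\Omega)$ that vanish on $\partial\Omega$, with the uniform norm. Its elements are extended by zero to $\R^N$. A \emph{solution} of $SP(\lambda)$ is a function $u\in X$ that satisfies the equation in distributions. Then $u\in H^1_0(\Omega)\cap C^1(\Omega)$, and $u$ is of class $C^3$ in $\{u>0\}$. A \emph{ground state} is a nontrivial solution that minimizes
\[
E_\lambda(u)=\frac12\int_\Omega|\nabla u|^2\,dx-\lambda\int_\Omega F(u)\,dx
\]
among nontrivial solutions. For a nontrivial solution $u$ and an open set $G\subset\{u>0\}$ we put
\[
Q_u(\varphi)=\int\big(|\nabla\varphi|^2-\lambda f'(u)\varphi^2\big)dx,\qquad
\mu_1(u;G)=\inf\{Q_u(\varphi):\varphi\in C_c^\infty(G),\ \|\varphi\|_2=1\},
\]
and $\mu_1(u)=\mu_1(u;\{u>0\})$. We call $u$ \emph{linearly unstable} if $\mu_1(u)<0$. The solution of $PP(\lambda,v_0)$ is denoted by $S(t)v_0$.

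Standard arguments, recalled in Section \ref{s:par}, give a number $\lambda^*=\lambda^*(\Omega)>0$ such that nontrivial solutions exist exactly for $\lambda\ge\lambda^*$. They also give a \emph{maximal solution} $u_\lambda$, which lies above all the others. Our results rest on the following way of turning two solutions into a subsolution of the linearized problem.

\begin{lemma}\label{key}
Assume {\rm(F1), (F2)}. Let $u$ be a solution of $SP(\lambda)$ and $D$ a connected component of $\{u>0\}$. Let $U$ be a nontrivial solution, with the same $\lambda$, in a convex open set $\Omega'\subset\Omega$. For $x\in D$ define
\begin{equation}\label{psi}
\psi(x)=\sup_{U(z)>0}\Big\{u(x)^{1-\theta}\big[\Phi(U(z))-\Phi(u(x))\big]+\nabla u(x)\cdot(x-z)\Big\}.
\end{equation}
\begin{description}
\item[1)] The supremum is attained, $\psi$ is locally Lipschitz in $D$, and $\limsup_{x\to\partial D}\psi(x)\le0$.
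\item[2)] Let $x_*$ be a maximum point of $u$ in $D$, and suppose that $\max U\ne u(x_*)$. Then there is $R\in C_c(D)$, with $R\ge0$ and $R(x_*)>0$, such that
\[
\Delta\psi+\lambda f'(u)\psi\ge R\qquad\text{in the sense of distributions in }D.
\]
\end{description}
\end{lemma}

Our main result is the following.

\begin{theo}\label{T1}
Let $\Omega\subset\R^N$ be bounded and convex, assume {\rm(F1), (F2)}, and let $\lambda\ge\lambda^*$.
\begin{description}
\item[(1)] Every nontrivial solution $u\ne u_\lambda$ is linearly unstable. In fact $\mu_1(u;D)<0$ for each component $D$ of $\{u>0\}$. Moreover, arbitrarily close to $u$ in $X\cap H^1_0(\Omega)$ there are data $v_0$ with $E_\lambda(v_0)<E_\lambda(u)$ and $S(t)v_0\to u_\lambda$.
\item[(2)] One has $\mu_1(u_\lambda)\ge0$, and $u_\lambda$ is the only ground state.
\item[(3)] If $\lambda>\lambda^*$, then $\mu_1(u_\lambda)>0$. In this case there are $\delta_0,\gamma,C>0$ such that every $0\le v_0\in L^\infty(\Omega)$ with $\|v_0-u_\lambda\|_2\le\delta_0$ satisfies
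\begin{equation}\label{exp}
\|S(t)v_0-u_\lambda\|_\infty\le Ce^{-\gamma t}\|v_0-u_\lambda\|_2\qquad\text{for }t\ge1 .
\end{equation}
\item[(4)] The set $\{u_\lambda>0\}$ is convex and $\Phi(u_\lambda)$ is concave on it. In particular, all superlevel sets of $u_\lambda$ are convex.
\end{description}
\end{theo}

So there is at most one nontrivial stable solution, whether stability is understood in the linearized sense, in the sense of Lyapunov, or as local minimality of the energy. For \eqref{nagumo} the sign condition in \eqref{SP} is automatic, by the maximum principle, and the classification covers all equilibria.

For the bifurcation diagram we have the following.

\begin{theo}\label{T2}
Let $\Omega$ be bounded and convex, and assume {\rm(F1), (F2)}.
\begin{description}
\item[(1)] The map $\lambda\mapsto u_\lambda$ is continuous from $[\lambda^*,\infty)$ to $X$, and $SP(\lambda^*)$ has exactly one nontrivial solution.
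\item[(2)] For $\lambda>\lambda^*$ there are at least two nontrivial solutions. There are exactly two if $\lambda-\lambda^*$ is small.
\item[(3)] For bounded convex open sets $\Omega_0,\Omega_1$,
\[
\lambda^*(\Omega_0+\Omega_1)^{-1/2}\ge\lambda^*(\Omega_0)^{-1/2}+\lambda^*(\Omega_1)^{-1/2}.
\]
\end{description}
\end{theo}

To describe the dynamics, let $\cB_0$ and $\cB_1$ be the sets of $v_0\in X$ for which $S(t)v_0$ converges uniformly to $0$ and to $u_\lambda$, respectively. For $v_0,w_0\in X$, write $v_0\prec w_0$ if $v_0\le w_0$ in $\Omega$ and $v_0<w_0$ on $\{v_0>0\}$.

\begin{theo}\label{T3}
Let $\Omega$ be bounded and convex, assume {\rm(F1), (F2)}, and let $\lambda>\lambda^*$. Then $\cB_0$ and $\cB_1$ are open, and their union is dense in $X$. More precisely, if $v_0\in X$ belongs to neither set, then every $w_0\prec v_0$ belongs to $\cB_0$ and every $w_0\succ v_0$ belongs to $\cB_1$.
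\end{theo}

For the problem of \cite{DHI} these results take the following form.

\begin{theo}\label{T4}
Let $\Omega$ be bounded and convex, let $f$ be given by \eqref{model}, and let $\lambda\ge\lambda^*$.
\begin{description}
\item[(1)] The ground state $u_\lambda$ is isolated in $H^1_0(\Omega)$ among nonnegative solutions, that is, {\rm(U)} holds. If $f$ is extended as an odd function, then $\pm u_\lambda$ are the only minimizers of $E_\lambda$ among nonzero weak solutions of any sign.
\item[(2)] The ground state is not flat.
\item[(3)] If $\lambda>\lambda^*$, then $u_\lambda$ is Lyapunov stable in the norm of $H^1_0(\Omega)$, for bounded nonnegative data. For each $v_0\in X\setminus\{0\}$ there is $\sigma^*\in(0,\infty)$ such that $S(t)(\sigma v_0)$ vanishes in finite time if $0\le\sigma<\sigma^*$ and converges to $u_\lambda$ if $\sigma>\sigma^*$.
\end{description}
\end{theo}

By part (2), the stable flat ground states asserted in \cite[Theorem 3 (III)]{DHI} (see also \cite[Theorem 1.2]{DHI2}) do not exist when $\Omega$ is convex. This agrees with Derrick's classical argument \cite{De}: for $N\ge3$, contracting a flat solution in $x$ lowers its energy. The fibering derivative used in \cite{DHI} tests only the direction of $u$ itself.

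Convexity cannot be replaced by the star-shapedness assumed in those papers.

\begin{theo}\label{T5}
Let $N\ge2$ and $m\ge1$, and let $f$ be given by \eqref{model}. There are $\lambda>0$ and a smooth, bounded, strictly star-shaped domain in which $SP(\lambda)$ has at least $2^m-1$ nontrivial solutions that are exponentially stable in the sense of \eqref{exp}.
\end{theo}

The Minkowski combination of solutions used in Section \ref{s:mink} is a known device. It goes back to the concavity principles of Korevaar \cite{Ko} and Kennington \cite{Ke}, and was developed in \cite{ALL,Sa}. Condition (F2) is a form of Kennington's harmonic concavity that allows $f$ to change sign. For $\theta=0$ compare \cite{Li}, and for negative powers see \cite{Lin}. Little was known about concavity for sign-changing reactions. Gallo, Mosconi and Squassina \cite{GMS} construct one power-concave solution for $f(s)=s^q-s$, and point out that the comparison principle needed by envelope methods is missing. Here the maximality of $u_\lambda$ takes its place. Stability alone does not imply convexity of superlevel sets, as Zhang has shown \cite{Zh}.

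Minkowski combinations were used for the interior Bernoulli problem by Cardaliaguet and Tahraoui \cite{CT}, to obtain uniqueness results, and by Bianchini and Salani \cite{BS}, to prove an inequality like that of Theorem \ref{T2} (3). Formally, the function \eqref{psi} is the initial velocity of the Minkowski interpolation from $u$ to $U$. A related two-point subsolution of a Jacobi equation was used for liquid drops by De Philippis and Goldman \cite{DG}.

We do not count the unstable solutions away from $\lambda^*$. For \eqref{model} there are infinitely many when $\lambda$ is large. For \eqref{double} their number is tied to the uniqueness problem for the Lane--Emden equation, whose planar case was recently solved in \cite{BCDT,CLPZZ}.

\section{Parabolic problem. Comparison and the maximal solution}\label{s:par}

Only (F1) is used in this section. The function $s\mapsto Ks-f(s)$ is continuous and nondecreasing. So \eqref{PP} is a Lipschitz perturbation of the gradient flow of a convex functional, and the following facts are standard \cite{Br,CHa}.

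For $0\le v_0\in L^\infty(\Omega)$ there is a unique solution $v(t)=S(t)v_0\ge0$, bounded on bounded time intervals. It is classical where $t>0$ and $v>0$, and it is continuous on $[0,\infty)\times\overline\Omega$ if $v_0\in X$. The comparison principle holds for weak sub- and supersolutions. If $e^{t\Delta}$ denotes the Dirichlet heat semigroup, then
\begin{equation}\label{lip}
|S(t)v_0-S(t)w_0|\le e^{\lambda Kt}e^{t\Delta}|v_0-w_0|.
\end{equation}
Finally,
\begin{equation}\label{energy}
E_\lambda(v(t))+\int_s^t\|v_t\|_2^2\,d\tau=E_\lambda(v(s))
\end{equation}
for $0<s<t$, and also for $s=0$ if $v_0\in H^1_0(\Omega)$.

A \emph{subsolution} is a function $w\in X$ with $\Delta w+\lambda f(w)\ge0$ in distributions in $\{w>0\}$. We call it \emph{proper} if it is not a solution.

\begin{lemma}\label{support}
\begin{description}
\item[1)] A subsolution belongs to $H^1_0(\Omega)$ and satisfies $\Delta w+\lambda f(w)\ge0$ in all of $\R^N$.
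\item[2)] Let $w,g$ be continuous in an open set $G$. Suppose that at each $x\in G$ the function $w$ is touched from below by a $C^2$ function $\tilde w$ with $\Delta\tilde w(x)\ge g(x)$. Then $\Delta w\ge g$ in distributions in $G$.
\end{description}
\end{lemma}

\begin{proof}
1) A bounded function whose Laplacian is bounded below is locally in $H^1$. For $\eps>0$ the function $(w-\eps)_+$ has compact support in $\{w>0\}$. By Kato's inequality, $\Delta(w-\eps)_+\ge-\lambda f(w)1_{\{w>\eps\}}$ in $\R^N$. Testing with $(w-\eps)_+$ bounds this function in $H^1_0(\Omega)$ uniformly in $\eps$. Now let $\eps\to0$ and use $f(0)=0$.

2) Let $B\Subset G$ be a ball and let $c<\inf_Bg$. The difference between $w-c|x|^2/(2N)$ and a harmonic function has no local maximum in $B$. So $w-c|x|^2/(2N)$ is subharmonic there, and $\Delta w\ge\inf_Bg$ in $B$. Partitions of unity subordinate to smaller and smaller balls give the claim.
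\end{proof}

We may assume that $0\in\Omega$. Put $L=\operatorname{diam}\Omega$, $\kappa=L^{-2}$ and $\chi(x)=\cos(x_1/L)$. Then $\frac12\le\chi\le1$ and $-\Delta\chi=\kappa\chi$ in $\Omega$. By (F1) there are $\eta,M>0$, which can be chosen uniformly for bounded $\lambda$, such that
\begin{equation}\label{eta}
\lambda f'(s)\le\kappa/2\quad\text{for }0<s\le\eta,\qquad\lambda f(s)\le\kappa s/2\quad\text{for }s\ge M.
\end{equation}

\begin{prop}\label{basic}
\begin{description}
\item[(1)] Every trajectory is relatively compact in $X$ for $t\ge1$, and its limit points as $t\to\infty$ are solutions.
\item[(2)] If $w$ is a proper subsolution, then $S(t)w$ increases to a solution $W$ with $E_\lambda(W)<E_\lambda(w)$.
\item[(3)] If $v_0\le\eta/2$, then $S(t)v_0\to0$. A solution $u$ exceeds $\eta/2$ somewhere in each component of $\{u>0\}$.
\item[(4)] There is a solution $u_\lambda$ which lies above every subsolution. For bounded $\lambda$, the solutions form a relatively compact subset of $X$.
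\item[(5)] There is $\lambda^*\in(0,\infty)$ such that $u_\lambda\ne0$ if and only if $\lambda\ge\lambda^*$. If some nonzero subsolution has compact support in $\Omega$, then $\lambda>\lambda^*$.
\end{description}
\end{prop}

\begin{proof}
By \eqref{eta}, the functions $\eta e^{-\kappa t/2}\chi$ and $(2M+ce^{-\kappa t/2})\chi$, with $c\ge0$, are supersolutions of \eqref{PP}. The second family bounds every trajectory. Then (1) follows from parabolic regularity and \eqref{energy}. A subsolution satisfies $w\le S(t)w$, so its trajectory is nondecreasing, and (2) follows from (1) and \eqref{energy}.

The first supersolution gives the first assertion in (3). The second assertion follows because $u1_D$ is a nonzero subsolution for each component $D$.

Every subsolution satisfies $w\le S(t)w\le(2M+ce^{-\kappa t/2})\chi$ for some $c$, and hence $w\le2M\chi$. So $S(t)(2M\chi)$ decreases to a solution $u_\lambda$ as in (4). The compactness follows from this bound and the Lipschitz estimate in Lemma \ref{bdry} of the Appendix.

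It remains to prove (5). Since $f(s)\le Ks$, a nontrivial solution requires $\lambda K\ge\lambda_1(\Omega)$, the first Dirichlet eigenvalue. On the other hand, there is $0\le w_0\in C_c^\infty(\Omega)$ with $\int F(w_0)>0$, and $E_\lambda(w_0)<0$ for large $\lambda$. Take $c\ge2M$ with $w_0\le c\chi$. A minimizer of $E_\lambda$ on $\{w\in H_0^1(\Omega):0\le w\le c\chi\}$ is a solution, because $0$ and $c\chi$ are a sub- and a supersolution \cite[Chapter I, Theorem 2.4]{St}. It has negative energy, so it is nontrivial.

If $w$ is a subsolution for $\lambda$, then $w(\cdot/\rho)$ is a subsolution for $\lambda/\rho^2$, provided that it vanishes outside $\Omega$. This is so for $\rho\le1$, and also for $\rho$ slightly above $1$ if $w$ has compact support. Thus $\{\lambda:u_\lambda\ne0\}$ is a half-line, and the last assertion holds. The half-line is closed by (3) and (4).
\end{proof}

\section{Minkowski combinations and power concavity}\label{s:mink}

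In this section we prove (4) of Theorem \ref{T1} and (3) of Theorem \ref{T2}. From now on (F1) and (F2) are assumed.

Define a function $T$ on the interval $\Phi((0,\infty))$ by $T(\Phi(s))=s^{3\theta-1}f(s)$. Then $T''(\Phi(s))$ equals $s^{\theta-1}$ times the left-hand side of \eqref{F2}. So (F2) says that $T''<0$.

For a positive $C^2$ function $u$, put $h=\Phi(u)$ and $\ell=u^\theta=1+\theta h$. From $\nabla u=u^{1-\theta}\nabla h$ we get
\begin{equation}\label{A}
u^{3\theta-1}\big(\Delta u+\lambda f(u)\big)=\cA[h]:=\ell^2\Delta h+(1-\theta)\ell|\nabla h|^2+\lambda T(h).
\end{equation}

If $\theta\le0$, then $\Phi(u)\to-\infty$ at the boundary of $\{u>0\}$. For $\theta>0$ we use the following nondegeneracy property instead.

\begin{lemma}\label{nondeg}
Let $\theta>0$, let $u$ be a solution and let $y\in\partial\{u>0\}$. Then no bound $u(x)^\theta\le C|x-y|$ holds in a neighborhood of $y$.
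\end{lemma}

\begin{proof}
As a function of $\ell=s^\theta\in(0,\infty)$, $T=\ell^3f(s)/s$ is concave, positive somewhere, and at most $K\ell^3$. If its limit at $\ell=0$ were nonnegative, concavity would give $T\ge c\ell$ near $0$ with $c>0$, which is impossible. Hence $f(s)\le-cs^{1-3\theta}$ for small $s$. In particular $3\theta<1$, since $f(0)=0$.

It follows that near $y$ the function $w=u^{3\theta}$ satisfies
\[
\Delta w\ge c_1-c_2\frac{|\nabla w|^2}{w}\qquad\text{where }w>0,
\]
with $c_1,c_2>0$. Fix $0<\eps<c_1/(2N+4c_2)$. Take $r$ small and $x_0$ close to $y$ with $w(x_0)>0$. The maximum of $w-\eps|x-x_0|^2$ over $\overline B_r(x_0)$ is positive. At an interior maximum point we would have $|\nabla w|^2=4\eps^2|x-x_0|^2\le4\eps w$, and so $2N\eps\ge\Delta w\ge c_1-4c_2\eps$, which is false. Thus $\max_{\overline B_r(x_0)}w\ge\eps r^2$. Letting $x_0\to y$ gives $\max_{\overline B_r(y)}u^\theta\ge(\eps r^2)^{1/3}$ for all small $r$.
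\end{proof}

Fix $t_0,t_1>0$ with $t_0+t_1=1$. Let $m(s_0,s_1)=\Phi^{-1}(t_0\Phi(s_0)+t_1\Phi(s_1))$ be the weighted power mean, extended continuously to $[0,\infty)^2$.

\begin{prop}\label{mink}
For $i=0,1$, let $u_i$ be a nontrivial solution in a bounded convex domain $\Omega_i$, both with the same $\lambda$, and let $D_i=\{u_i>0\}$. Set
\[
w(x)=\max\big\{m(u_0(x_0),u_1(x_1)):\ x_i\in\overline{D_i},\ t_0x_0+t_1x_1=x\big\}
\]
for $x\in t_0\overline{D_0}+t_1\overline{D_1}$, and $w=0$ elsewhere. Then $w$ is a subsolution in $t_0\Omega_0+t_1\Omega_1$.
\end{prop}

\begin{proof}
By compactness, $w$ is upper semicontinuous on $\R^N$. Let $w(x)>0$ and let $(x_0,x_1)$ be a maximizing pair.

We claim that $x_i\in D_i$ for both $i$. This is clear if $\theta\le0$, because then $m$ vanishes when one of its arguments does. If $\theta>0$, at least one of the points, say $x_1$, lies in its positivity set. Suppose that $u_0(x_0)=0$. Compare with the pair $(y,x_1-\frac{t_0}{t_1}(y-x_0))$, where $y\in\overline{D_0}$ is near $x_0$. This gives $u_0(y)^\theta\le C|y-x_0|$, against Lemma \ref{nondeg}. The claim follows, and in particular $x\in t_0\Omega_0+t_1\Omega_1$.

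Let $h_i=\Phi(u_i)$. By maximality, $\nabla h_0(x_0)=\nabla h_1(x_1)=:p$. Put $\ell_i=u_i(x_i)^\theta$, $\ell=t_0\ell_0+t_1\ell_1=w(x)^\theta$ and $k_i=\ell_i/\ell$. Since $t_0k_0+t_1k_1=1$, the function
\[
\tilde h(x+y)=t_0h_0(x_0+k_0y)+t_1h_1(x_1+k_1y),\qquad|y|\text{ small},
\]
touches $\Phi(w)$ from below at $x$. At that point $\nabla\tilde h=p$ and $\ell^2\Delta\tilde h=\sum t_i\ell_i^2\Delta h_i(x_i)$. Using $\cA[h_i]=0$ and the concavity of $T$, we obtain
\[
\cA[\tilde h](x)=\lambda\Big(T\big(\textstyle\sum t_ih_i(x_i)\big)-\sum t_iT(h_i(x_i))\Big)\ge0 .
\]
So $w$ is touched from below at $x$ by the $C^2$ function $\tilde w=\Phi^{-1}(\tilde h)$, and $\Delta\tilde w+\lambda f(\tilde w)\ge0$ at $x$ by \eqref{A}. This also shows that $w$ is lower semicontinuous, hence continuous. Lemma \ref{support} completes the proof.
\end{proof}

\begin{proof}[Proof of {\rm(4)}, Theorem \ref{T1}]
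Take $u_0=u_1=u_\lambda$. Since $\Omega$ is convex, $w$ is a subsolution in $\Omega$, and so $w\le u_\lambda$. That is,
\[
u_\lambda(t_0x_0+t_1x_1)\ge m(u_\lambda(x_0),u_\lambda(x_1))>0\qquad\text{for }x_0,x_1\in\{u_\lambda>0\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(3)}, Theorem \ref{T2}]
By scaling, $r(\Omega)=\lambda^*(\Omega)^{-1/2}$ is homogeneous of degree one. Let $r_i=r(\Omega_i)$ and $t_i=r_i/(r_0+r_1)$. Each domain $\Omega_i/r_i$ carries a nontrivial solution for $\lambda=1$. By Propositions \ref{mink} and \ref{basic}, so does $(\Omega_0+\Omega_1)/(r_0+r_1)$. Hence $r(\Omega_0+\Omega_1)\ge r_0+r_1$.
\end{proof}

\begin{coro}\label{strict}
Let $U$ be a solution in a convex open set $\Omega'\subset\Omega$. Then either $U=u_\lambda$, or $U<u_\lambda$ on $\{U>0\}$.
\end{coro}

\begin{proof}
The function $U$ is a subsolution in $\Omega$, so $U\le u_\lambda$. In a component $D$ of $\{U>0\}$ the difference solves a linear equation with a locally bounded coefficient. If it vanishes at one point of $D$, it vanishes on $\overline D$ by the strong maximum principle. Then $D$ is a component of $\{u_\lambda>0\}$. That set is connected, so $U=u_\lambda$.
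\end{proof}

\section{Linearized instability}\label{s:lin}

In this section we prove Lemma \ref{key} and the first assertion of Theorem \ref{T1} (1).

\begin{proof}[Proof of Lemma \ref{key}]
Put $h=\Phi(u)$ and $H=\Phi(U)$. Then $\psi=u^{1-\theta}\xi$, where
\[
\xi(x)=\sup_{U(z)>0}\big\{H(z)-h(x)-\nabla h(x)\cdot(z-x)\big\}.
\]

1) For each $p\in\R^N$, the function $H(z)-p\cdot z$ attains its supremum in $\{U>0\}$. For $\theta\le0$ this holds because $H\to-\infty$ at the boundary of that set. For $\theta>0$, a maximum at a boundary point $y$ would give $U(z)^\theta\le C|z-y|$, against Lemma \ref{nondeg}. The supremum is a Lipschitz function of $p$, so $\psi$ is locally Lipschitz. Moreover,
\[
\psi(x)\le u(x)^{1-\theta}\big[\Phi(\max U)-\Phi(u(x))\big]+\max_{z\in\overline\Omega}\nabla u(x)\cdot(x-z).
\]
As $x\to\partial D$, the first term tends to $0$, because $u\to0$ and $\theta<1$. The second term tends to $0$ at points of $\partial D\cap\Omega$, since these are minimum points of $u$. At points of $\partial\Omega$ its upper limit is at most $0$, by the convexity of $\Omega$. This is immediate when $\partial\Omega$ is smooth, and Lemma \ref{bdry} of the Appendix gives the general case.

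2) The linearization of $\cA$ at $h$ is
\[
\cA'\zeta=\ell^2\Delta\zeta+2(1-\theta)\ell\,\nabla h\cdot\nabla\zeta+\big[2\theta\ell\,\Delta h+\theta(1-\theta)|\nabla h|^2+\lambda T'(h)\big]\zeta .
\]
Linearizing \eqref{A} at the solution $u$, and differentiating $\cA[h]=0$ in a fixed direction $e$, we get
\begin{equation}\label{lin}
\cA'\zeta=u^{3\theta-1}\big(\Delta+\lambda f'(u)\big)(u^{1-\theta}\zeta),\qquad\cA'(e\cdot\nabla h)=0 .
\end{equation}

Fix $x_0\in D$, and let $z_0$ realize the supremum at $x_0$. Then $\nabla H(z_0)=\nabla h(x_0)=:p$. Put
\[
\ell_0=u(x_0)^\theta,\qquad\ell_1=U(z_0)^\theta,\qquad k=\ell_1/\ell_0,\qquad\delta=H(z_0)-h(x_0),
\]
so that $\theta\delta=\ell_1-\ell_0=(k-1)\ell_0$. For $x$ near $x_0$, choose $z=z_0+k(x-x_0)$ in the definition of $\xi(x)$. This shows that $\xi$ is touched from below at $x_0$ by the $C^2$ function $\tilde\xi=\zeta-(z_0-x_0)\cdot\nabla h$, where
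\[
\zeta(x)=H\big(z_0+k(x-x_0)\big)-h(x)-(k-1)\nabla h(x)\cdot(x-x_0).
\]
At $x_0$ we have
\[
\zeta=\delta,\qquad\nabla\zeta=0,\qquad\Delta\zeta=k^2\Delta H(z_0)-\Delta h-2(k-1)\Delta h .
\]
In $\cA'\zeta$, the term $-2(k-1)\ell_0^2\Delta h$ cancels against $2\theta\delta\,\ell_0\Delta h$. By \eqref{lin} and $\cA[h]=\cA[H]=0$, we therefore have at $x_0$
\begin{align*}
\cA'\tilde\xi=\cA'\zeta
&=\ell_1^2\Delta H(z_0)-\ell_0^2\Delta h+(1-\theta)(\ell_1-\ell_0)|p|^2+\lambda T'(h)\delta\\
&=\lambda\big[T(h)+T'(h)\delta-T(h+\delta)\big].
\end{align*}
This is nonnegative because $T$ is concave.

As $x_0\to x_*$ we have $\nabla h(x_0)\to0$. Hence, whatever the choice of $z_0$,
\[
\delta=\xi(x_0)+\nabla h(x_0)\cdot(z_0-x_0)\longrightarrow\xi(x_*)=\Phi(\max U)-\Phi(u(x_*))\ne0 .
\]
Since $T$ is strictly concave, $\cA'\tilde\xi(x_0)$ is bounded below by a positive constant for $x_0$ near $x_*$. By \eqref{lin} we can thus choose $R$ as in the statement such that, for every $x_0\in D$,
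\[
\big(\Delta+\lambda f'(u)\big)(u^{1-\theta}\tilde\xi)\ge R\qquad\text{at }x_0 .
\]
Now apply Lemma \ref{support} 2) to $\psi$, with $g=R-\lambda f'(u)\psi$.
\end{proof}

\begin{prop}\label{unstable}
Let $u\ne u_\lambda$ be a solution. Then $\mu_1(u;D)<0$ for every component $D$ of $\{u>0\}$.
\end{prop}

\begin{proof}
Apply Lemma \ref{key} with $U=u_\lambda$. Corollary \ref{strict} gives $\max u_\lambda>u(x_*)$, so $\psi(x_*)>0$. By part 1) of the lemma, $\psi_+$ is bounded, and for $\eps>0$ the function $\psi_\eps=(\psi-\eps)_+$ is Lipschitz with compact support in $D$. Testing the inequality of part 2) with $\psi_\eps$ gives
\[
\int|\nabla\psi_\eps|^2\le\lambda\int f'(u)(\psi_\eps+\eps)\psi_\eps-\int R\psi_\eps .
\]
Therefore
\[
Q_u(\psi_\eps)\le\eps\lambda K\int\psi_+-\int R\psi_\eps\longrightarrow-\int R\psi_+<0\qquad\text{as }\eps\to0 .
\]
For small $\eps$, a mollification of $\psi_\eps$ is an admissible test function on which $Q_u$ is negative.
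\end{proof}

\section{Nonlinear instability and uniqueness of the ground state}\label{s:gs}

In this section we complete the proof of (1) and (2) of Theorem \ref{T1}, and we prove (1) of Theorem \ref{T2}.

We shall use the following observation several times. Suppose that $\mu_1(u;D)<0$ for a component $D$. Then any compact subset of $D$ lies in a smooth connected open set $G\Subset D$ with $\mu_1(u;G)<0$, and $-\Delta-\lambda f'(u)$ has a positive first Dirichlet eigenfunction in $G$.

\begin{lemma}\label{perturb}
Let $u$ be a solution and $D$ a component of $\{u>0\}$ with $\mu_1(u;D)<0$.
\begin{description}
\item[1)] There is a Lipschitz function $\varphi\ge0$ with compact support in $D$ such that, for small $\eps>0$, $u+\eps\varphi$ is a proper subsolution and $E_\lambda(u+\eps\varphi)<E_\lambda(u)$.
\item[2)] There is a proper subsolution with compact support in $D$.
\end{description}
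\end{lemma}

\begin{proof}
Choose $G$ as above containing $\{x\in D:u(x)\ge\eta/2\}$. Let $\mu=\mu_1(u;G)<0$, and let $\varphi$ be the first eigenfunction, extended by zero. Then $\Delta\varphi\ge-(\lambda f'(u)+\mu)\varphi$ in $D$. For small $\eps$, the function $w=u+\eps\varphi$ satisfies
\begin{equation}\label{sub}
\Delta w+\lambda f(w)\ge\lambda\big[f(u+\eps\varphi)-f(u)-\eps f'(u)\varphi\big]+\eps|\mu|\varphi\ge\tfrac12\eps|\mu|\varphi\qquad\text{in }D.
\end{equation}
Also $E_\lambda(w)=E_\lambda(u)+\frac12\eps^2\mu\|\varphi\|_2^2+o(\eps^2)$. This proves 1).

Fix such an $\eps$ with $\eps\varphi\le\eta/2$, and let $w_\delta=(w-\delta\chi)_+1_D$ for small $\delta>0$. This function is nonzero and has compact support in $D$. In $\{w_\delta>0\}$, \eqref{sub} gives
\[
\Delta w_\delta+\lambda f(w_\delta)\ge\tfrac12\eps|\mu|\varphi+\delta\kappa\chi-\lambda\big[f(w)-f(w-\delta\chi)\big].
\]
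Where $u\le\eta/2$ we have $w\le\eta$, and the right-hand side is at least $\delta\kappa\chi/2$ by \eqref{eta}. Where $u\ge\eta/2$, the function $\varphi$ has a positive lower bound and the subtracted term is at most $\lambda K\delta$. So the right-hand side is positive if $\delta$ is small. This proves 2).
\end{proof}

\begin{lemma}\label{noblock}
If $w$ is a proper subsolution, then $S(t)w\to u_\lambda$.
\end{lemma}

\begin{proof}
The trajectory increases to a solution $W$. Suppose that $W\ne u_\lambda$, and put $d(t)=W-S(t)w\ge0$. Since $W\ne w$, the function $d(0)$ is not identically zero in some component $D$ of $\{W>0\}$. By Proposition \ref{unstable} we can choose $G\Subset D$ with $\mu=\mu_1(W;G)<0$ and $d(0)\not\equiv0$ in $G$. Let $\varphi$ be the first eigenfunction in $G$.

In $G$ we have $d_t=\Delta d+c\,d$, where $c$ is $\lambda$ times a difference quotient of $f$. As $W$ is bounded away from zero on $G$, the coefficient $c$ is bounded there, and $c\to\lambda f'(W)$ uniformly as $t\to\infty$. Since $d\ge0$ and the outer normal derivative of $\varphi$ is nonpositive, $y(t)=\int_Gd(t)\varphi$ satisfies
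\[
y'(t)\ge\int_G\big(c-\lambda f'(W)+|\mu|\big)d(t)\varphi .
\]
Hence $y'\ge-Cy$, and $y$ stays positive. For large $t$ we get $y'\ge|\mu|y/2$. This contradicts $y(t)\to0$.
\end{proof}

\begin{proof}[Proof of {\rm(1)} and {\rm(2)}, Theorem \ref{T1}]
Let $u\ne u_\lambda$ be a nontrivial solution. Part (1) follows from Proposition \ref{unstable} and Lemmas \ref{perturb} and \ref{noblock}, with $v_0=u+\eps\varphi$. Proposition \ref{basic} (2) then gives
\[
E_\lambda(u_\lambda)<E_\lambda(u+\eps\varphi)<E_\lambda(u),
\]
so $u_\lambda$ is the only ground state. Finally, if $\mu_1(u_\lambda)<0$, then Lemma \ref{perturb} would give a subsolution that exceeds $u_\lambda$ somewhere, which is impossible.
\end{proof}

\begin{proof}[Proof of {\rm(1)}, Theorem \ref{T2}]
Suppose that there is a nontrivial solution other than $u_\lambda$. Proposition \ref{unstable} and Lemma \ref{perturb} 2) give a nonzero subsolution with compact support. Hence $\lambda>\lambda^*$ by Proposition \ref{basic} (5).

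Now let $\lambda_n\to\lambda$ in $[\lambda^*,\infty)$. By Proposition \ref{basic}, the sequence $(u_{\lambda_n})$ is relatively compact, and each limit point $u$ is a nontrivial solution of $SP(\lambda)$. A function $\varphi\in C_c^\infty(\{u>0\})$ is eventually admissible for $u_{\lambda_n}$ along the corresponding subsequence. Passing to the limit gives $Q_u(\varphi)\ge0$. By Proposition \ref{unstable}, $u=u_\lambda$.
\end{proof}

\begin{coro}\label{unordered}
If $u\le W$ are solutions and $W\ne u_\lambda$, then $u=W$ on $\{u>0\}$.
\end{coro}

\begin{proof}
Otherwise the strong maximum principle gives $u<W$ throughout some component $D$ of $\{u>0\}$. Take $\varphi$ from Lemma \ref{perturb}. Then $u+\eps\varphi\le W$ for small $\eps$, and Lemma \ref{noblock} gives $u_\lambda\le W$, a contradiction.
\end{proof}

\section{Lyapunov stability of the ground state}\label{s:stab}

In this section we prove (3) of Theorem \ref{T1} and then (2) of Theorem \ref{T2}.

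Let $\lambda\ge\lambda^*$, $u=u_\lambda$ and $D=\{u>0\}$. The potential $f'(u)$ may be singular, so some care is needed in linearizing. Put
\[
\cH=\Big\{\varphi\in H^1_0(D):\int_D|f'(u)|\varphi^2<\infty\Big\},\qquad
c_\delta(x)=\sup\{f'(s):s>0,\ |s-u(x)|\le\delta\}.
\]
For each $\delta>0$ the function $c_\delta$ is bounded in $\Omega$.

\begin{lemma}\label{compact}
\begin{description}
\item[1)] $Q_u(\varphi)\ge\mu_1(u)\|\varphi\|_2^2$ for all $\varphi\in\cH$.
\item[2)] Let $\lambda_n\to\lambda$ and $\delta_n\to0$. Let $\varphi_n\in H^1_0(\Omega)$ satisfy $\|\varphi_n\|_2=1$ and $\int|\nabla\varphi_n|^2\le\lambda_n\int c_{\delta_n}\varphi_n^2$. Then a subsequence converges in $L^2(\Omega)$ to some $\varphi\in\cH$ with $Q_u(\varphi)\le0$.
\end{description}
\end{lemma}

\begin{proof}
1) Replacing $\varphi$ by $|\varphi|$, we may assume $\varphi\ge0$. Take $0\le\omega_n\in C_c^\infty(D)$ converging to $\varphi$ in $H^1$ and almost everywhere. The functions $\min(\varphi,\omega_n)$ have compact support in $D$, so they satisfy the inequality. They converge to $\varphi$ in $H^1$, and the potential term converges by dominated convergence.

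2) We have
\[
\int|\nabla\varphi_n|^2+\lambda_n\int(K-c_{\delta_n})\varphi_n^2\le\lambda_nK,
\]
and both integrands are nonnegative. So a subsequence converges to some $\varphi$ weakly in $H^1_0(\Omega)$, strongly in $L^2$ and almost everywhere. Since $c_{\delta_n}\to f'(u)$ pointwise in $\Omega$, Fatou's lemma gives
\[
\int_\Omega|\nabla\varphi|^2+\lambda\int_\Omega(K-f'(u))\varphi^2\le\lambda K .
\]
If $f'(0)$ is finite, then $D=\Omega$ by the strong maximum principle. If $f'(0)=-\infty$, this inequality forces $\varphi=0$ almost everywhere outside $D$. The set $D$ is convex, hence Lipschitz, so in both cases $\varphi\in H^1_0(D)$. The inequality now says that $\varphi\in\cH$ and $Q_u(\varphi)\le0$.
\end{proof}

\begin{proof}[Proof of {\rm(3)}, Theorem \ref{T1}]
\emph{Step 1: $\mu_1(u)>0$.} Let $\rho=(\lambda^*/\lambda)^{1/2}<1$. The function $U=u_{\lambda^*}(\cdot/\rho)$ is a solution for $\lambda$ in $\rho\Omega\Subset\Omega$. Its small translates are subsolutions in $\Omega$, and they do not all lie below $U$. So $U\ne u$, and Corollary \ref{strict} gives $U<u$ on $\{U>0\}$. In particular $\max U<\max u$.

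Apply Lemma \ref{key} to this pair. If $z$ realizes the supremum at $x$, the concavity of $\Phi(u)$ gives
\[
\psi(x)\le u(x)^{1-\theta}\big[\Phi(U(z))-\Phi(u(z))\big]<0 .
\]
So $\zeta=-\psi$ is positive in $D$ and satisfies $-\Delta\zeta-\lambda f'(u)\zeta\ge R$. Testing with $\varphi^2/\zeta$ gives
\[
Q_u(\varphi)\ge\int\zeta^2|\nabla(\varphi/\zeta)|^2+\int\frac R\zeta\,\varphi^2\qquad\text{for }\varphi\in C_c^\infty(D).
\]
Suppose that $Q_u(\varphi_n)\to0$ with $\varphi_n\in C_c^\infty(D)$ and $\|\varphi_n\|_2=1$. As $f'\le K$, the sequence is bounded in $H_0^1(D)$. So a subsequence converges in $L^2(D)$ to some $\varphi$ of norm one. By the last inequality, $\varphi/\zeta$ is constant in the connected set $D$ and vanishes where $R>0$. This is a contradiction.

\emph{Step 2: the estimate \eqref{exp}.} There is $\delta>0$ such that the first Dirichlet eigenvalue $\gamma$ of $-\Delta-\lambda c_\delta$ in $\Omega$ is positive. Otherwise Lemma \ref{compact}, applied to the first eigenfunctions as $\delta\to0$, would give $\mu_1(u)\le0$.

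Put $d(t)=S(t)v_0-u$. On any time interval where $\|d(t)\|_\infty\le\delta$, the mean value theorem gives
\begin{equation}\label{decay}
\frac12\frac{d}{dt}\|d\|_2^2\le-\int|\nabla d|^2+\lambda\int c_\delta d^2\le-\gamma\|d\|_2^2 .
\end{equation}
By \eqref{lip}, $\|d(t)\|_2\le e^{\lambda K}\|d(0)\|_2$ for $t\le1$, and $\|d(t+1)\|_\infty\le C_1\|d(t)\|_2$ for all $t\ge0$. Choose $\delta_0=\delta e^{-\lambda K}/C_1$.

Suppose that $\|d\|_2\le e^{\lambda K}\delta_0$ on $[0,n]$. Then $\|d\|_\infty\le\delta$ on $[1,n+1]$, so \eqref{decay} holds there, and the bound extends to $[0,n+1]$. By induction, \eqref{decay} holds for all $t\ge1$. This gives \eqref{exp}.
\end{proof}

For $\lambda>\lambda^*$, both $0$ and $u_\lambda$ attract a neighborhood in $X$. By \eqref{lip}, the sets $\cB_0$ and $\cB_1$ are therefore open.

\begin{proof}[Proof of {\rm(2)}, Theorem \ref{T2}]
Let $\lambda>\lambda^*$. The cone $X$ is connected, so some $v_0$ lies outside $\cB_0\cup\cB_1$. Any limit point of $S(t)v_0$ is then a solution different from $0$ and $u_\lambda$.

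Now suppose that for a sequence $\lambda_n\downarrow\lambda^*$ there are two distinct nontrivial solutions $a_n,b_n$, both different from $u_{\lambda_n}$. By Proposition \ref{basic} and Theorem \ref{T2} (1), both sequences converge uniformly to $u=u_{\lambda^*}$.

Assume first that $d_n=a_n-b_n$ changes sign for infinitely many $n$. Testing the equation for $d_n$ with its positive and negative parts shows that $d_n^\pm/\|d_n^\pm\|_2$ satisfy the hypothesis of Lemma \ref{compact} 2). We obtain nonnegative $\varphi^+,\varphi^-\in\cH$ of norm one, with $\varphi^+\varphi^-=0$ and $Q_u(\varphi^\pm)\le0$. Since $Q_u\ge0$ on $\cH$, both functions minimize $Q_u$. So they solve $-\Delta\varphi=\lambda^*f'(u)\varphi$ in the connected set $D$. By the strong maximum principle both are positive in $D$, a contradiction.

Thus, after relabeling, $a_n\le b_n$ for large $n$. By Corollary \ref{unordered}, on each component of $\{b_n>0\}$ either $a_n\equiv b_n$ or $a_n\equiv0$. The second case must occur, since $a_n\ne b_n$. Proposition \ref{basic} (3) then gives $\|b_n-a_n\|_\infty>\eta/2$, which is again a contradiction.
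\end{proof}

\section{Sharp threshold for the parabolic problem}\label{s:thr}

In this section we prove Theorem \ref{T3}. The flow need not be strongly order preserving, because solutions may vanish on open sets. The following weaker property is enough.

\begin{lemma}\label{order}
If $v_0\prec w_0$, then $S(t)v_0\prec S(t)w_0$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $v\le w$ be the two trajectories. Suppose that $v=w>0$ at some point at time $t_0$. Then $\tilde v=e^{-(\lambda K+1)t}v$ has a positive maximum on the compact set
\[
Z=\{(t,x)\in[0,t_0]\times\overline\Omega:v=w\},
\]
say at $(t_1,x_1)$. We have $x_1\in\Omega$, and $t_1>0$ because $v_0\prec w_0$. In a small backward cylinder with top center $(t_1,x_1)$, the function $v$ is positive. There $w-v$ solves a linear parabolic equation with a bounded coefficient. By the strong maximum principle the cylinder lies in $Z$. So $\tilde v$ attains its maximum over the cylinder at $(t_1,x_1)$. This contradicts $\tilde v_t-\Delta\tilde v\le-\tilde v<0$.
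\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Gamma=X\setminus(\cB_0\cup\cB_1)$. By comparison, data below an element of $\cB_0$ belong to $\cB_0$. Data above an element of $\cB_1$ belong to $\cB_1$, since their limit points are solutions above $u_\lambda$. So it is enough to exclude a pair $v_0\prec w_0$ in $\Gamma$. Density then follows, because $v_0\prec\sigma v_0$ for $\sigma>1$.

Suppose that there is such a pair. Let $v,w$ be the trajectories, and put $d=w-v$ and $b=\eta/2$. Every sequence $t_n\to\infty$ has a subsequence along which
\begin{equation}\label{limits}
v(t_n+s)\to u,\qquad w(t_n+s)\to W\qquad\text{in }X,
\end{equation}
locally uniformly in $s\in\R$, where $u$ and $W$ are solutions. This follows from Proposition \ref{basic} (1) and \eqref{energy}. Since $v_0,w_0\in\Gamma$, we have $0\ne u\le W\ne u_\lambda$. By Corollary \ref{unordered}, $u=W$ on $\{u>0\}$.

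Let $m_n$ be the minimum of $d$ on the compact set $\{(t,x):0\le t\le n,\ v(t,x)\ge b\}$, and let it be attained at $(t_n,x_n)$. By Proposition \ref{basic} (3), $\max v(t)>b$ for all $t$. Evaluating $d$ at maximum points of $v(t)$ and using the previous paragraph, we see that $m_n\to0$. By Lemma \ref{order}, every $m_n$ is positive. Hence $t_n\to\infty$. Pass to a subsequence along which \eqref{limits} holds and $x_n\to\bar x$. Then $u(\bar x)\ge b$.

Let $D$ be the component of $\{u>0\}$ that contains $\bar x$. By Proposition \ref{basic} (3), $u>b$ on some closed ball $B\subset D$. By Proposition \ref{unstable}, there is a smooth connected $G\Subset D$ that contains $\bar x$ and $B$ and has $\mu=\mu_1(u;G)<0$. Let $Y$ solve
\[
Y_t-\Delta Y=\big(\lambda f'(u)+\mu/2\big)Y\ \text{ in }G,\qquad Y=0\ \text{ on }\partial G,\qquad Y(0)=1_B .
\]
By Hopf's lemma, $Y(1)$ lies above a positive multiple of the first eigenfunction in $G$. Hence $Y(\tau,\bar x)\ge ce^{|\mu|\tau/2}$ for $\tau\ge1$, with $c>0$.

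Fix $\tau>0$ and let $n$ be large. On $[t_n-\tau,t_n]\times G$, both $v$ and $w$ are uniformly close to $u$. So $d_t-\Delta d\ge(\lambda f'(u)+\mu/2)d$ there. Also $v(t_n-\tau)\ge b$ on $B$, which gives $d(t_n-\tau)\ge m_n1_B$. By comparison,
\[
m_n=d(t_n,x_n)\ge m_nY(\tau,x_n).
\]
Thus $Y(\tau,\bar x)\le1$ for every $\tau>0$, a contradiction.
\end{proof}

\section{The non-Lipschitz case $0<\alpha<\beta<1$}\label{s:model}

In this section we prove Theorems \ref{T4} and \ref{T5}. Here $f$ is given by \eqref{model} and $\theta=(1-\beta)/3$.

\begin{proof}[Proof of Theorem \ref{T4}]
(1) Isolation follows from \eqref{exp} if $\lambda>\lambda^*$, and from Theorem \ref{T2} (1) if $\lambda=\lambda^*$.

Let $w\in H^1_0(\Omega)$ be a nonzero weak solution of any sign. Since $f$ is sublinear, $w$ is bounded and continuous on $\overline\Omega$. So $|w|$ is a subsolution, and $E_\lambda(|w|)=E_\lambda(w)$. If $|w|$ is proper, Lemma \ref{noblock} and Proposition \ref{basic} (2) give $E_\lambda(w)>E_\lambda(u_\lambda)$. If $|w|$ is a solution other than $u_\lambda$, Theorem \ref{T1} (2) gives the same inequality. If $|w|=u_\lambda$, then $w=\pm u_\lambda$, because $\{u_\lambda>0\}$ is connected.

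(2) If $u_\lambda$ were flat, it would be a solution in a ball containing $\overline\Omega$. It would not be the maximal solution there, since its small translates would be solutions too. Proposition \ref{unstable}, applied in the ball, would give $\mu_1(u_\lambda)<0$. This contradicts Theorem \ref{T1} (2).

(3) Let $v(t)=S(t)v_0$ and $d=v-u_\lambda$. From the equation for $u_\lambda$ and $f'\le K$,
\[
E_\lambda(v)-E_\lambda(u_\lambda)=\tfrac12\|\nabla d\|_2^2-\lambda\int\big[F(v)-F(u_\lambda)-f(u_\lambda)d\big]\ge\tfrac12\|\nabla d\|_2^2-\tfrac12\lambda K\|d\|_2^2 .
\]
Combining this with \eqref{energy}, \eqref{lip} and \eqref{exp}, we get for $v_0$ close to $u_\lambda$ in $H_0^1(\Omega)$ and all $t>0$
\[
\|\nabla d(t)\|_2^2\le2\big(E_\lambda(v_0)-E_\lambda(u_\lambda)\big)+C\|v_0-u_\lambda\|_2^2 .
\]
Since $E_\lambda$ is continuous on $H^1_0(\Omega)$, stability follows.

Now let $v_0\in X\setminus\{0\}$. For small $\sigma$ we have $\sigma v_0\in\cB_0$. By Theorem \ref{T2} (2), Proposition \ref{unstable} and Lemmas \ref{perturb} and \ref{noblock}, the set $\cB_1$ contains a function $w$ with compact support in $\Omega$. Since $f\ge-1$, we have $S(1)(\sigma v_0)\ge(\sigma e^{\Delta}v_0-\lambda)_+$. This lies above $w$ for large $\sigma$, and then $\sigma v_0\in\cB_1$. By connectedness, some $\sigma^*v_0$ belongs to neither set, and Theorem \ref{T3} applies to it. Finally, $f(s)\le-s^\alpha/2$ for small $s$. Comparison with $y'=-\lambda y^\alpha/2$ shows that trajectories starting in $\cB_0$ vanish in finite time.
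\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $k=1/\theta>3$ and $0<\eps\le1/k$. Consider the convex domain
\[
\Omega_1=\{(x_1,x'):0<x_1<1,\ |x'|<\eps x_1\sqrt{1-x_1}\},
\]
which has a vertex at the origin. If $\eps$ is small, there are $m$ rotated copies $\Omega_1,\dots,\Omega_m$ whose closures meet only at the origin. Fix $\lambda>\lambda^*(\Omega_1)$, and let $u_j$ be the maximal solution in $\Omega_j$.

We claim that $u_1$ vanishes near the origin. In $\Omega_1$, the function $\zeta=x_1^k-x_1^{k-2}|x'|^2/(2\eps^2)$ satisfies
\[
\tfrac12x_1^k\le\zeta\le x_1^k,\qquad\Delta\zeta\le\big(k(k-1)-(N-1)\eps^{-2}\big)x_1^{k-2}\le0 .
\]
For small $r_0$ we have $u_1\le1$, and hence $\Delta u_1\ge0$, in $\Omega_1\cap\{x_1<r_0\}$. The maximum principle gives $u_1\le C\zeta$ there, so $u_1^\theta\le C'|x|$. By Lemma \ref{nondeg}, the origin is not in $\partial\{u_1>0\}$. This proves the claim. Fix $r>0$ such that all the $u_j$ vanish in $B_{2r}(0)$.

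Write $\bigcup_j\Omega_j=\{x\ne0:|x|<\varrho(x/|x|)\}$. The function $\varrho$ is continuous on the unit sphere and smooth where it is positive. Choose a smooth nondecreasing function $g$ with $g(s)\ge s$, equal to a positive constant near $0$ and to $s$ for $s\ge r$. Then
\[
\Omega=\{0\}\cup\{x\ne0:|x|<g(\varrho(x/|x|))\}
\]
is smooth and strictly star-shaped. It contains $\bigcup_j\Omega_j$ and coincides with that union outside $\overline B_r(0)$.

It follows that $u_J=\sum_{j\in J}u_j$ is a solution in $\Omega$ for every nonempty $J\subset\{1,\dots,m\}$. Its positivity set is a union of convex sets with disjoint closures, and $\mu_1(u_J)>0$ by Theorem \ref{T1} (3). Lemma \ref{compact} and Step 2 in Section \ref{s:stab} require only that the domain and the positivity set be Lipschitz and that $\mu_1>0$. So \eqref{exp} holds for each $u_J$.
\end{proof}

\section*{Appendix. The gradient near the boundary of a convex domain}

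Here we prove the boundary property used in Lemma \ref{key}.

\begin{lemma}\label{bdry}
Let $\Omega$ be bounded and convex, and let $u\in X$ satisfy $|\Delta u|\le M$ in $\Omega$. Then $u$ is Lipschitz, with a constant that depends only on $M$, $N$ and $L=\operatorname{diam}\Omega$. Moreover,
\[
\limsup_{x\to\partial\Omega}\ \max_{z\in\overline\Omega}\nabla u(x)\cdot(x-z)\le0 .
\]
\end{lemma}

\begin{proof}
For $x\in\Omega$, let $y$ be a nearest boundary point, and put $d=|x-y|$ and $n=(x-y)/d$. By convexity, $s(z)=(z-y)\cdot n$ lies in $[0,L]$ for $z\in\overline\Omega$. Comparison with $Ms(L-s)/2$ gives $u(x)\le MLd/2$. The interior gradient estimate in $B_d(x)$ then bounds $|\nabla u(x)|$ uniformly.

Let $x_j\to\partial\Omega$, with corresponding $y_j,d_j,n_j$. We have $n_j\cdot(x_j-z)\le d_j$ for all $z\in\overline\Omega$. So it is enough to find a subsequence along which $n_j\to n$ and $\nabla u(x_j)\to cn$ with $c\ge0$.

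Set $w_j(\zeta)=u(y_j+d_j\zeta)/d_j$ and $\Omega_j=(\Omega-y_j)/d_j$. Along a subsequence, $n_j\to n$ and the convex sets $\Omega_j$ converge locally to a convex open set $\Omega_\infty$ with
\[
B_1(n)\subset\Omega_\infty\subset\{\zeta\cdot n>0\}.
\]
We may also assume that $w_j\to w$ locally uniformly in $\R^N$ and in $C^1_{\rm loc}(\Omega_\infty)$. The limit is nonnegative, Lipschitz, harmonic in $\Omega_\infty$ and zero outside. In particular it is subharmonic in $\R^N$. Also $\nabla u(x_j)=\nabla w_j(n_j)\to\nabla w(n)$.

If $\Omega_\infty=\{\zeta\cdot n>0\}$, then odd reflection and Liouville's theorem give $w=c\,\zeta\cdot n$ there, with $c\ge0$.

Otherwise $\Omega_\infty$ has a boundary point in $\{\zeta\cdot n>0\}$. A supporting half-space at that point has inner normal $n'\ne n$, because $0\in\overline{\Omega_\infty}$. Let $V$ be the span of $n$ and $n'$, and put $\bar w(\zeta')=\sup_{\zeta''\perp V}w(\zeta'+\zeta'')$ for $\zeta'\in V$. This function is finite, since $w\le C(\zeta\cdot n)_+$. It is also nonnegative, Lipschitz and subharmonic in $V$.

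If $V$ is a line, $\bar w$ is convex and vanishes outside a bounded interval, so $\bar w=0$. If $V$ is a plane, $\bar w$ grows at most linearly and vanishes outside a sector of opening less than $\pi$. Then $\bar w=0$ by the Phragm\'en--Lindel\"of theorem. In both cases $w=0$, and we take $c=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity solutions and state constraints, \emph{J. Math. Pures Appl.} 76 (1997), 265--288.

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta and P.-D. Thizy, Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains, arXiv:2612.01713.

\bibitem{BS} C. Bianchini and P. Salani, Concavity properties for free boundary elliptic problems, arXiv:0810.4842.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

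\bibitem{BO} H. Brezis and L. Oswald, Remarks on sublinear elliptic equations, \emph{Nonlinear Anal.} 10 (1986), 55--64.

\bibitem{CT} P. Cardaliaguet and R. Tahraoui, Some uniqueness results for Bernoulli interior free-boundary problems in convex domains, \emph{Electron. J. Differential Equations} 2002, No. 102.

\bibitem{CH} R. G. Casten and C. J. Holland, Instability results for reaction diffusion equations with Neumann boundary conditions, \emph{J. Differential Equations} 27 (1978), 266--273.

\bibitem{CHa} T. Cazenave and A. Haraux, \emph{An Introduction to Semilinear Evolution Equations}, Oxford University Press, 1998.

\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong and Y. Zhou, Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains, arXiv:2611.39692.

\bibitem{CS} Ph. Cl\'ement and G. Sweers, Existence and multiplicity results for a semilinear elliptic eigenvalue problem, \emph{Ann. Scuola Norm. Sup. Pisa} 14 (1987), 97--121.

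\bibitem{Da} E. N. Dancer, The effect of domain shape on the number of positive solutions of certain nonlinear equations, \emph{J. Differential Equations} 74 (1988), 120--156.

\bibitem{DG} G. De Philippis and M. Goldman, A two-point function approach to connectedness of drops in convex potentials, \emph{Comm. Anal. Geom.} 30 (2022).

\bibitem{De} G. H. Derrick, Comments on nonlinear wave equations as models for elementary particles, \emph{J. Math. Phys.} 5 (1964), 1252--1254.

\bibitem{DHI} J. I. D\'{\i}az, J. Hern\'andez and Y. Il'yasov, Flat solutions of some non-Lipschitz autonomous semilinear equations may be stable for $N\ge3$, \emph{Chinese Ann. Math. Ser. B} 38 (2017), 345--378; arXiv:1611.03584.

\bibitem{DHI2} J. I. D\'{\i}az, J. Hern\'andez and Y. Il'yasov, On the exact multiplicity of stable ground states of non-Lipschitz semilinear elliptic equations for some classes of starshaped sets, \emph{Adv. Nonlinear Anal.} 9 (2020), 1046--1065; arXiv:1808.03931.

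\bibitem{DHM} J. I. D\'{\i}az, J. Hern\'andez and F. J. Mancebo, Branches of positive and free boundary solutions for some singular quasilinear elliptic problems, \emph{J. Math. Anal. Appl.} 352 (2009), 449--474.

\bibitem{GMS} M. Gallo, S. Mosconi and M. Squassina, Power law convergence and concavity for the logarithmic Schr\"odinger equation, arXiv:2411.01614.

\bibitem{Ke} A. U. Kennington, Power concavity and boundary value problems, \emph{Indiana Univ. Math. J.} 34 (1985), 687--704.

\bibitem{Ko} N. J. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, \emph{Indiana Univ. Math. J.} 32 (1983), 603--614.

\bibitem{Lin} C.-S. Lin, Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$, \emph{Manuscripta Math.} 84 (1994), 13--19.

\bibitem{Li} P.-L. Lions, Two geometrical properties of solutions of semilinear problems, \emph{Applicable Anal.} 12 (1981), 267--272.

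\bibitem{Ma} H. Matano, Asymptotic behavior and stability of solutions of semilinear diffusion equations, \emph{Publ. Res. Inst. Math. Sci.} 15 (1979), 401--454.

\bibitem{OS} T. Ouyang and J. Shi, Exact multiplicity of positive solutions for a class of semilinear problems, I and II, \emph{J. Differential Equations} 146 (1998), 121--156, and 158 (1999), 94--151.

\bibitem{Sa} P. Salani, Combination and mean width rearrangements of solutions to elliptic equations in convex sets, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015), 763--783.

\bibitem{SW} J. Smoller and A. Wasserman, Global bifurcation of steady-state solutions, \emph{J. Differential Equations} 39 (1981), 269--290.

\bibitem{St} M. Struwe, \emph{Variational Methods}, 4th edition, Springer, 2008.

\bibitem{Zh} Y. R.-Y. Zhang, Strictly stable solutions in uniformly convex planar domains may have nonconvex superlevel sets, arXiv:2607.06031.

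\end{thebibliography}

\end{document}
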